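\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{\bf On the number of spherical constraints needed\\
to remove an asymptotically large critical shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigorous results are presented for three-dimensional mean spherical films of $L$ layers with free surfaces, in which a chosen set of layers near the surfaces carry spherical constraints of their own. The shift of the critical coupling and the susceptibility $\chi$ at the bulk critical point are expressed through one functional of that set. Constraining the $m$ outermost layers on each side changes the known law $\chi\sim L^3$ into $\chi\sim L^3/m$. The best placement of $N$ constraints gives $\chi=L^3\exp[-\Theta(\sqrt N)]$ for $N\le\ln^2L$ and $\chi=L^2\exp[\Theta(\ln^3L/N)]$ for larger $N$, up to bounded factors. Thus a number of constraints of order $\ln^3L$ is necessary and sufficient for the standard behavior $\chi\sim L^2$.
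\end{abstract}

\section{Introduction}

In the finite-size scaling theory of Fisher and Barber \cite{FB72}, the susceptibility of a film of thickness $L$ is $L^{\gamma/\nu}$ times a function of $L^{1/\nu}(K-K_L)$. Here $K$ is the dimensionless coupling and $K_L$ is a shifted critical coupling. The three-dimensional spherical model has $\nu=1$ and $\gamma=2$. If the shift from the bulk value $K_c$ is $O(1/L)$, then $\chi(K_c)\sim L^2$.

With two free (Dirichlet) surfaces the shift is larger \cite{BF73,B74}:
\begin{equation}
K_c-K_L=\frac{\ln L}{4\pi L}+O(1/L).
\end{equation}
Chen and Dohm \cite{CD} found that $\chi(K_c)\sim L^3$ in this case. Dantchev and Brankov \cite{DB03} derived the scaling functions for Dirichlet, Neumann and mixed boundary conditions. They explained the $L^3$ law by the phenomenological relation
\begin{equation}\label{phen}
\chi(K_c)\sim L^2\exp[4\pi L(K_c-K_L)].
\end{equation}
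Chamati \cite{Ch08} extended the analysis to the free energy and to other dimensions.

These works impose one global constraint. The $n\to\infty$ limit of the $O(n)$ film requires instead a constraint in every layer \cite{K73}. For that model one knows the critical half-space solution \cite{BM77}, precise numerical scaling functions that obey standard finite-size scaling \cite{DGH14,DBR14}, and a number of exact asymptotics \cite{DR17}; see \cite{DD23} for a review. Between the two extremes lie the models with one extra field on the boundary layers \cite{SJB,DBA97}, which were studied for their surface exponents. The paper \cite{DB03} ends by noting that the finite-size behavior is unknown even for the model of \cite{DBA97}. We know of no results for a number of constraints that grows with $L$ but leaves some layers free.

\subsection*{Films with an intermediate number of constraints}

We give a separate constraint to each layer of a set $S$ and keep one common field for the other layers. To $S$ we attach a number $D(S)\ge0$, the total deficit of spin length in a reference film. For sets near the surfaces we prove the following; the precise statements are Theorems \ref{T1}--\ref{T3}.

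{\it (i)} The shift is $D(S)/L$, the scaling function is the Dirichlet one, and (\ref{phen}) holds. The case $S=\emptyset$ is the Dirichlet--Dirichlet result of \cite{BF73,DB03}.

{\it (ii)} For the $m$ outermost layers on each side, the shift is $[\ln(L/m)+O(1)]/4\pi L$ and $\chi(K_c)\sim L^3/m$. The case $m=1$ is the model of \cite{DBA97} with unit surface spin length.

{\it (iii)} The smallest value of $\ln[\chi(K_c)/L^2]$ attainable with $N$ constraints is of order $\min\{\ln L,\ln^3L/N\}$, up to an additive constant.

The constraint equations can no longer be solved explicitly, and we use a comparison principle instead. It rests on a property of Hadamard squares of inverse $M$-matrices due to Chen \cite{Chen}; see also \cite{DMS}.

Section \ref{model} defines the model. Section \ref{film} contains the comparison principle and the estimates for the reference film. The critical behavior is derived in Section \ref{crit} and discussed in Section \ref{disc}. The calculations for one-dimensional resolvents are given in the Appendix.

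\section{The model}\label{model}

Real spins $\sigma(\vec r)$ occupy the layers $z=1,\dots,L$ of the simple cubic lattice. They are periodic with period $P$ in the two lateral directions and vanish in the layers $0$ and $L+1$. The {\it depth} of a layer is $\bar z=\min(z,L+1-z)$. With $K=\beta J$,
\begin{equation}
\beta{\cal H}=\frac K2\Big\{\sum_{\langle\vec r,\vec r\,'\rangle}[\sigma(\vec r)-\sigma(\vec r\,')]^2+\sum_{\vec r}V_z\,\sigma^2(\vec r)\Big\}-h\sum_{\vec r}\sigma(\vec r).
\end{equation}
This is the nearest-neighbor ferromagnet with spherical field $K(6+V_z)/2$ in layer $z$. We call $V$ the potential.

Let $\Delta$ be the Dirichlet Laplacian on $\{1,\dots,L\}$. We require $H=-\Delta+V$ to be positive definite, and put $g(\omega)=(H+\omega)^{-1}$ and $g_z=g_{zz}$. Let $\dd\nu(\omega)$ be the distribution of $\omega=4-2\cos\theta_1-2\cos\theta_2$ for uniform $\theta_1,\theta_2$, so that $W(\lambda)=\int\dd\nu/(\lambda+\omega)$ is the two-dimensional Watson integral. For $P\to\infty$ and $h=0$,
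\begin{equation}
G_z:=K\langle\sigma^2\rangle_z=\int g_z\,\dd\nu=[W(H)]_{zz},\qquad
J\chi=\frac1L\langle{\bf 1},H^{-1}{\bf 1}\rangle .
\end{equation}
The model with constrained set $S$ is defined by
\begin{equation}\label{constr}
G_z=K\ \ (z\in S),\qquad V_z=v\ \ (z\notin S),\qquad\sum_zG_z=KL.
\end{equation}
The fields are even in $h$, so their field dependence does not contribute to the zero-field $\chi$. If $1,L\in S$, the fields $V_1,V_L$ absorb the boundary terms, and the three boundary conditions of \cite{DB03} give the same model.

We write $\omega=2\cosh\kappa-2$, with $0<\kappa\le{\rm arcosh}\,5$. The resolvent of the infinite free chain has diagonal $g^b=1/(2\sinh\kappa)$. Then
\begin{equation}
g^b\,\dd\nu=\rho(\kappa)\,\dd\kappa,\qquad\int\rho\,\dd\kappa=K_c,
\end{equation}
where $\rho$ is the density of states of the square lattice. It satisfies $\rho\ge1/4\pi$ and $\rho=1/4\pi+O(\kappa^2)$, and its only singularity is a logarithmic one at $\omega=4$. Hence
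\begin{equation}\label{W}
0<-W'(\lambda)\le C/\lambda,\qquad W(\lambda)=-\frac{\ln\lambda}{4\pi}+{\rm const}+o(1)\quad(\lambda\to0).
\end{equation}
Throughout, $L$ is large, $c$ and $C$ are positive absolute constants whose values may change, and $x_+=\max(x,0)$. The entries of $g$ are positive, and they increase when $V$ is lowered or the interval of layers is enlarged. We shall often use
\begin{equation}\label{var}
g_z(\omega)=\sup_f\,[\,2f_z-\langle f,(H+\omega)f\rangle\,].
\end{equation}

To solve the constraints, take targets $K_z>0$ and consider
\[
\Tr\Phi(H)-\sum_zK_zV_z,\qquad\Phi(\lambda)=\int\ln(\lambda+\omega)\,\dd\nu .
\]
Its gradient is $G_z-K_z$ and its Hessian is $-\Pi$, where
\begin{equation}\label{Pi}
\Pi_{zy}=\int g_{zy}^2\,\dd\nu,\qquad\langle f,\Pi f\rangle=\int\Tr(fgfg)\,\dd\nu>0\quad(f\ne0).
\end{equation}
The functional is continuous on $\{H\ge0\}$. It tends to $-\infty$ at infinity, because $V_z\ge-2$ and $\Tr\Phi(H)\le\sum_z\ln(V_z+10)$. On the boundary the ground state of $H$ is strictly positive and $W(0)=\infty$, so the derivative in any nonzero nonnegative direction is $+\infty$. Thus there is a unique maximum, with $H>0$, on every affine space that meets $\{H>0\}$ and contains such a direction. In particular (\ref{constr}) has a unique solution, and $V\mapsto G$ is a diffeomorphism onto $(0,\infty)^L$.

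\section{The partially constrained film}\label{film}

\subsection{A comparison principle}

The results of this subsection and the existence argument above also hold when the layers form a ring.

\begin{lemma}\label{L1}
(a) Suppose that in each layer $V_z\ge V'_z$ or $G_z\le G'_z$. Then $G\le G'$ in all layers, and $\chi\le\chi'$.

(b) Let $V'$ be a potential on all layers, and $V$ a potential on an interval $I$ of them, with Dirichlet ends. If $G\le G'$ on $I$ and $G_z=G'_z$ for some $z\in I$, then $V_z\le V'_z$.
\end{lemma}

{\it Proof.} Call a matrix $M$ {\it Stieltjes} if it is symmetric, positive definite and nonpositive off the diagonal. Such matrices obey a minimum principle: if $e_i\ge0$ or $(Me)_i\ge0$ for each $i$, then $e\ge0$. Indeed, the negative part $e_-$ satisfies $0\le\langle e_-,Me\rangle\le-\langle e_-,Me_-\rangle$.

Let $M$ be Stieltjes, $\Gamma=M^{-1}$ and $B_{ij}=\Gamma_{ij}^2$. The matrix $B$ is positive definite by Schur's theorem. We claim that
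\begin{equation}\label{had}
Mu\ge0\ \Rightarrow\ B^{-1}(u^2)\ge0,\qquad\mbox{and}\quad B^{-1}\mbox{ is Stieltjes}.
\end{equation}
The second statement is the symmetric case of Chen's theorem \cite{Chen}. We derive both by the classical balayage method.

Let $\xi$ minimize $\langle\xi,B\xi\rangle-2\langle\xi,u^2\rangle$ over $\xi\ge0$. Then $B\xi\ge u^2$, with equality on the support $A$ of $\xi$. The matrix $F=\Gamma\,{\rm diag}(\xi)\,\Gamma$ is positive semidefinite and has diagonal $B\xi$. Since $u\ge0$, it follows that $F_{ij}\le u_iu_j$ for $i,j\in A$. The rows of $MF$ vanish outside $A$. The minimum principle therefore extends this inequality first to all $i$ and then, by symmetry, to all $j$. Hence $B\xi=u^2$, which is the first statement.

For the second, let $A$ now consist of all indices but one, $j$. The inverse of $\Gamma_{AA}$ is a Schur complement of $M$, hence Stieltjes, and it maps $\Gamma_{Aj}$ to $-M_{Aj}/M_{jj}\ge0$. The first statement gives $B_{AA}^{-1}B_{Aj}\ge0$. Therefore $(B^{-1})_{Aj}=-B_{AA}^{-1}B_{Aj}(B^{-1})_{jj}\le0$.

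Apply (\ref{had}) to the three-dimensional matrix $-\Delta_{\rm lateral}+H$ at finite $P$. By Parseval's identity, $B$ acts on vectors constant in each layer as a Riemann sum for $\Pi$. Letting $P\to\infty$, we find that $\Pi^{-1}$ is Stieltjes and that $\Pi^{-1}(u^2)\ge0$ for $u=H^{-1}{\bf 1}$.

Now join $G$ to $G'$ by a straight segment. Along it $\dd V=-\Pi^{-1}\dd G$, so $V-V'=M(G'-G)$ with the Stieltjes matrix $M=\int_0^1\Pi^{-1}\dd t$. The minimum principle gives $G\le G'$. Also
\[
\dd\langle{\bf 1},H^{-1}{\bf 1}\rangle=\langle\Pi^{-1}(u^2),\dd G\rangle\ge0,
\]
which proves (a). The signs of the entries of $M$ prove (b) when $I$ contains all layers.

For a smaller $I$, extend $V$ by a constant $T\to\infty$. The resulting profile $G^T$ tends to $G$ on $I$ and to zero elsewhere. Compare it with the profile equal to $G^T_z$ at $z$ and to $\max(G^T_y,G'_y)$ at $y\ne z$. That profile tends to $G'$, so its potential tends to $V'$, and (b) follows. $\Box$

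\subsection{The reference film}

For any set $S$, let $V^S=-\mu^S$ be the unique potential with
\begin{equation}
G_z=K_c\ \ (z\in S),\qquad V_z=0\ \ (z\notin S).
\end{equation}
The superscript $S$ refers to this reference film. We write $D$ in its place for $S=\emptyset$ (the Dirichlet chain), and $*$ when $S$ contains all layers. Define
\begin{equation}
u^S=K_c-G^S,\qquad D(S)=\sum_zu^S_z,\qquad R=(H^S)^{-1}.
\end{equation}
By (\ref{Adir}) and (\ref{Asum}), $0\le u^D_z\le C/\bar z$ and $4\pi D(\emptyset)=\ln L+O(1)$.

\begin{lemma}\label{L2}
For all $S\subset S'$ one has $\mu^S\ge0$ and $0\le u^{S'}\le u^S$. Moreover $\mu^*_z\le\pi^2/4\bar z^2$.
\end{lemma}

{\it Proof.} On a ring of more than $L$ layers, choose the constant potential for which $G\equiv K_c$. By Lemma \ref{L1}(b) it is an upper bound for every $V^*_z$. It tends to zero as the ring grows, since a fixed positive potential gives $G<K_c$ in the bulk. Thus $V^*\le0$. Lemma \ref{L1}(a) now gives $G^S\le G^*=K_c$, and then $G^S\le G^{S'}$. Part (b) gives $V^S\le V^*\le0$ on $S$.

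Let $z=\bar z$. On $I=[1,2z-1]$ choose the constant potential for which $G_z=K_c$. It exceeds $-4\sin^2(\pi/4z)$, the value at which $H$ becomes singular. For this potential $g_y$ is a positive multiple of $\sinh ky\,\sinh k(2z-y)$, or of $\sin ky\,\sin k(2z-y)$ with $k<\pi/2z$, or of $y(2z-y)$. In each case it is largest at $y=z$. Lemma \ref{L1}(b) gives $V^*_z\ge-\pi^2/4z^2$. $\Box$

\subsection{Estimates for the reference film}

Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of any $H>0$. Let $\psi$ be its normalized positive ground state, and put $x=-\ln(\lambda_1L^2)$. Suppose that $V\le0$ on an interval $I\ni z$, and let the superscript $I$ refer to the free Dirichlet chain on $I$. Use $g_z\ge g^I_z$ for $\omega>L^{-2}$, and $g_z\ge\psi_z^2/(\lambda_1+\omega)$ for $\omega\le L^{-2}$. Since $g_z^I\le L$, this gives
\begin{equation}\label{low}
G_z\ge G^I_z-\frac CL+\frac{x_+}{4\pi}\,\psi_z^2 .
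\end{equation}
For $H=H^S$ the ground state is concave, so $\psi_z^2\ge c/L$ in the middle layer. As $G^S_z\le K_c$, (\ref{low}) with $I=[1,L]$ gives $\lambda_1^S\ge c/L^2$. The column $f=R_{\cdot z}$ is also concave and nonnegative. Hence $cLf_z^2\le\|f\|^2\le f_z/\lambda_1^S$, that is,
\begin{equation}\label{RL}
R_{zz}\le CL .
\end{equation}

Write $\mu=\mu^S$, and let $\varphi$ solve $-\Delta\varphi=\mu\varphi$ with $\varphi_0=0$, $\varphi_1=1$. Then $\varphi_z$ is the determinant of $H^S$ restricted to $[1,z-1]$. So $\varphi$ is positive on $[1,L+1]$, and it is concave. Put $s_z=\varphi_{z+1}-\varphi_z$ and $p_z=zs_z/\varphi_z\le1$. For $f=\varphi e$, summation by parts gives
\begin{equation}\label{gs}
\sum_{y=0}^{\ell-1}(f_{y+1}-f_y)^2-\sum_{y=1}^\ell\mu_yf_y^2
=\sum_{y=1}^{\ell-1}\varphi_y\varphi_{y+1}(e_{y+1}-e_y)^2+\frac{p_\ell}\ell f_\ell^2 .
\end{equation}

\begin{lemma}\label{L3}
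There are absolute constants $p_0,\eta_0\in(0,1/8]$ such that $p_z\ge p_0$ for every $S$ and all $z\le\eta_0L$.
\end{lemma}

{\it Proof.} Take $p_0,\eta_0$ from Appendix \ref{AND}. Suppose that $\ell\le\eta_0L$ is the first index with $p_\ell<p_0$. Then $\varphi$ increases on $[0,\ell]$. Given $e$, insert in (\ref{var}) the function $f=\varphi e/\varphi_\ell$ on $[1,\ell]$, $f=e$ elsewhere. By (\ref{gs}) and $\mu\ge0$, the form of $H^S+\omega$ at $f$ is at most the form at $e$ of the Neumann--Dirichlet chain with potential $p_0/\ell$ in layer $\ell$. So $G^S_{2\ell}$ is at least the corresponding value for that chain, which exceeds $K_c$ by Appendix \ref{AND}. This contradicts Lemma \ref{L2}. $\Box$

The same holds at the other surface. We now draw three consequences.

{\it Size of the potential.} Let $\ell\le n=\lfloor\eta_0L\rfloor$. We have $s_{z-1}-s_z=\mu_z\varphi_z$, $s_{\ell-1}\le\varphi_\ell/\ell$ and $s_n>0$. Therefore
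\begin{equation}\label{tail}
\sum_{z=\ell}^n\mu_z\le\frac1\ell .
\end{equation}

{\it Cost of reducing the deficit.} Since $s_{z-1}/s_z=1+z\mu_z/p_z$, we have $\varphi_n\ge ns_{n-1}\ge n\exp(-\sum_{z<n}z\mu_z/p_0)$. By concavity $\varphi_z\ge\varphi_n/2$ in the middle layer $z=\lceil L/2\rceil$. Cramer's rule gives $\det H^S=\varphi_z\tilde\varphi_z/R_{zz}$, where $\tilde\varphi$ is the analogous solution started at the other surface. With (\ref{RL}),
\[
\det H^S\ge cL\,e^{-\Sigma(S)/p_0},\qquad\Sigma(S):=\sum_{\bar z\le\eta_0L}\bar z\,\mu^S_z .
\]
Also $\det H^D=L+1$ and $\lambda_k^S\le\lambda_k^D$. By (\ref{W}),
\begin{equation}\label{cost}
D(\emptyset)-D(S)=\sum_k[W(\lambda^S_k)-W(\lambda^D_k)]\le C\ln\frac{\det H^D}{\det H^S}\le C[1+\Sigma(S)].
\end{equation}

{\it Effective boundary condition.} We say that $S$ has depth at most $m$, where $m\ge1$, if $\bar z\le m$ on $S$. If also $m\le\eta_0L$, then (\ref{gs}) at both surfaces gives
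\begin{equation}\label{rob}
\langle f,H^Sf\rangle\ge\sum_{y=m}^{L-m}(f_{y+1}-f_y)^2+\frac{p_0}m\,(f_m^2+f_{L+1-m}^2).
\end{equation}
By (\ref{var}), on $[m,L+1-m]$ the function $g^S_z$ is at most that of a free chain with Robin parameter $p_0/m$. For $m\le\eta_0L/4$, (\ref{Asum}) then gives
\begin{equation}\label{far}
4\pi\sum_{\bar z>2m}u^S_z\ge\ln(L/m)-C .
\end{equation}
Furthermore,
\begin{equation}\label{RD}
R_{zz}\le R^D_{zz}+Cm .
\end{equation}
To see this for $\bar z\ge m$, note that the Dirichlet and Robin resolvents at $\omega=0$ both have the form $r_1r_2/(r_1+r_2)$. The $r_i$ are $z$ and $L+1-z$ in the first case, and are larger by $m/p_0-m$ in the second. For $\bar z<m$, (\ref{gs}), the monotonicity of $\varphi$ and the Cauchy--Schwarz inequality give $|f_z|\le(1+p_0^{-1/2})(m\langle f,H^Sf\rangle)^{1/2}$, so $R_{zz}\le Cm$.

\section{Critical behavior of the three-dimensional film}\label{crit}

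Let $\chi^S_L(K)$ be the susceptibility of the model (\ref{constr}). Below, $\eta\le\eta_0/4$ is a sufficiently small absolute constant. For $w>-\pi^2$ put
\begin{equation}
Y(w)=-\ln\frac{\sinh\sqrt w}{\sqrt w},\qquad
X(w)=\frac1w\left[1-\frac{\tanh(\sqrt w/2)}{\sqrt w/2}\right].
\end{equation}
These functions parametrize the Dirichlet scaling function of \cite{BF73,DB03}, and $Y$ decreases from $+\infty$ to $-\infty$.

\begin{theorem}\label{T1}
Let $S$ have depth at most $m$.

(a) If $m\le L/\ln^3L$, then, uniformly in $S$ and in $w$ from compact subsets of $(-\pi^2,\infty)$,
\begin{equation}
\frac J{L^2}\,\chi_L^S\!\left(K_c-\frac{D(S)}L+\frac{Y(w)}{4\pi L}\right)\longrightarrow X(w),\qquad L\to\infty .
\end{equation}

(b) If $m\le\eta L$, then
\begin{equation}\label{T1b}
4\pi D(S)-C\le\ln\frac{J\chi^S_L(K_c)}{L^2}\le4\pi D(S)\left(1+\frac{Cm}L\right)+C .
\end{equation}
\end{theorem}

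\begin{theorem}\label{T2}
If $S=\{z:\bar z\le m\}$ with $1\le m\le\eta L$, then
\begin{equation}
4\pi D(S)=\ln(L/m)+O(1),\qquad cL^3/m\le J\chi^S_L(K_c)\le CL^3/m .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $F_L(N)$ be the minimum of $\ln[J\chi^S_L(K_c)/L^2]$ over the sets of at most $N$ layers with depth at most $\eta L$. For $N\le\ln^2L$,
\begin{equation}
\max\{\ln L-C\sqrt N,\ c\ln L\}-C\le F_L(N)\le\ln L-c\sqrt N+C ,
\end{equation}
and for $N\ge\ln^2L$,
\begin{equation}
c\,\frac{\ln^3L}N-C\le F_L(N)\le C\,\frac{\ln^3L}N+C .
\end{equation}
The same bounds hold for the minimum of $4\pi D(S)$ over all sets of at most $N$ layers, with no restriction on depth.
\end{theorem}

\subsection{The scaling function}

We prove Theorem \ref{T1}(a). Let $U_z=1/\bar z$ for $\bar z\le2m$, and $U_z=0$ otherwise. Put $\varepsilon=A\ln L/L$, with a large constant $A$, and consider
\[
H_\pm(w)=H^S+wL^{-2}\mp\varepsilon U .
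\]
We have $R\ge R^D$ as operators, and (\ref{RD}) gives
\begin{equation}\label{trn}
\Tr(R-R^D)\le CmL=o(L^2),\qquad\varepsilon\Tr(UR)\le C\varepsilon m\ln(2m)=o(1).
\end{equation}
Hence $L^2\lambda_k^S\to\pi^2k^2$ for each $k$. All operators on the segments from $H^S$ to $H^S+wL^{-2}$, and from there to $H_\pm$, are therefore at least $c_wH^S$, with $c_w>0$ locally uniformly in $w$.

By (\ref{W}) and (\ref{trn}), the term $\varepsilon U$ changes $\Tr W(H)$ by $o(1)$. The term $wL^{-2}$ changes $W(\lambda_k^S)$ by $-(4\pi)^{-1}\ln(1+w/\pi^2k^2)+o(1)$. The tail of the sum over $k$ is uniformly small, because
\[
\sum_{k>k_0}1/\lambda^S_k\le\sum_{k>k_0}1/\lambda^D_k+\Tr(R-R^D).
\]
The product formula for $\sinh$ now gives
\begin{equation}\label{sumpm}
\Tr W(H_\pm)=K_cL-D(S)+\frac{Y(w)}{4\pi}+o(1).
\end{equation}
By (\ref{trn}), $H_\pm^{-1}$ also differs from $(H^D+wL^{-2})^{-1}$ by $o(L^2)$ in norm. The solution of $-f''+wf=1$, $f(0)=f(1)=0$, has integral $X(w)$, so
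\begin{equation}\label{chipm}
L^{-3}\langle{\bf 1},H_\pm^{-1}{\bf 1}\rangle\to X(w).
\end{equation}

Next we show that $G_z(H_-)\le K\le G_z(H_+)$ on $S$, for all $K$ in the window considered. Such $K$ satisfy $|K-K_c|\le C\ln L/L$. Let $z=\bar z\le m$. By (\ref{W}) and (\ref{RD}), the term $wL^{-2}$ changes $G_z$ by $O(m/L^2)$. It remains to check that $(\Pi U)_z\ge c$ while $\mp\varepsilon U$ is switched on.

On the interval $|y-z|\le z/2$ the potential stays below $z^{-2}$, and $U_y\ge2/(3z)$. For $\omega\le z^{-2}$, the entry $g_{zy}$ is thus at least that of the free Dirichlet chain on this interval at frequency $2z^{-2}$. The latter is at least $cz$ for $|y-z|\le z/4$. Hence $(\Pi U)_z\ge cz^{-2}\cdot z\cdot z^2\cdot z^{-1}=c$, and a large $A$ gives the claim.

Finally take $K$ as in the theorem, and $w'<w<w''$. If the true field had $v\ge w''L^{-2}$, Lemma \ref{L1}(a) would give $KL\le\Tr W(H_+(w''))$, contrary to (\ref{sumpm}). Comparison with $H_-(w')$ excludes $v\le w'L^{-2}$ in the same way. Lemma \ref{L1}(a) then places $\chi$ between the susceptibilities of $H_-(w'')$ and $H_+(w')$. Use (\ref{chipm}) and let $w',w''\to w$. $\Box$

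\subsection{The susceptibility at the bulk critical point}

We prove Theorem \ref{T1}(b). Let $H$, $G$, $v$ solve (\ref{constr}) at $K=K_c$, and use the notation of (\ref{low}). If $v\ge0$, Lemma \ref{L1} gives $G\le G^S\le K_c$. The sum rule then forces $G=G^S$ and $v=0$. So in all cases $v\le0$, and Lemma \ref{L1} gives $G\ge G^S$, and $V\ge V^S$ on $S$.

On the core $I=[m+1,L-m]$ the potential equals $v$, so $0<\lambda_1\le v+\pi^2/(L-2m+1)^2$. For small $\eta$ we conclude that
\begin{equation}\label{HH}
H\ge H^S-15L^{-2},\qquad\lambda_1\le15L^{-2},\qquad D(S)=\sum_z(G_z-G^S_z).
\end{equation}

{\it Reduction to $\lambda_1$.} By (\ref{RL}) and (\ref{HH}),
\begin{equation}\label{sup}
\|f\|=1,\quad\langle f,Hf\rangle\le15L^{-2}\quad\Longrightarrow\quad f_z^2\le R_{zz}\langle f,H^Sf\rangle\le C/L .
\end{equation}
In particular $\psi_z^2\le C/L$, whence $(\sum_z\psi_z)^2\ge cL$. Thus $c/\lambda_1\le J\chi\le1/\lambda_1$, and it suffices to prove (\ref{T1b}) with $x$ as the middle member.

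{\it The second eigenvalue.} Suppose that $\lambda_2\le L^{-2}$. Choose a normalized combination $f$ of the first two eigenvectors that vanishes in the middle layer. Then $\langle f,H^Sf\rangle\le16L^{-2}$. By (\ref{sup}), the layers outside the core carry at most $C\eta$ of $\|f\|^2$. By (\ref{rob}), $f_m^2+f_{L+1-m}^2\le C\eta/L$.

On each half of $[m,L+1-m]$, subtract from $f$ the linear function with the same end values. This does not increase the gradient sum in (\ref{rob}), and it leaves a norm of at least $1-C\sqrt\eta$. Each half has length at most $L/2$, so
\[
16L^{-2}\ge4\sin^2(\pi/L)\,(1-C\sqrt\eta)^2 .
\]
This is false for small $\eta$. Hence $\lambda_2>L^{-2}$.

{\it Lower bound.} We have $D(S)=\sum_k[W(\lambda_k)-W(\lambda^S_k)]$. By (\ref{W}) and $\lambda_1^S\le C/L^2$, the first term is at most $x/4\pi+C$. For $k\ge2$ we have $\lambda_k^S\le\lambda_k+15L^{-2}\le16\lambda_k$, so the $k$th term is at most $C/(L^2\lambda_k^S)$. These bounds sum to at most $CL^{-2}\Tr R\le C$. Thus $4\pi D(S)\le x+C$.

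{\it Upper bound.} Since $G\ge G^S$, we may keep only the layers $\bar z>2m$ in the sum (\ref{HH}). They carry at least $1-Cm/L$ of $\|\psi\|^2$. By (\ref{Asum}), $4\pi\sum_{\bar z>2m}(K_c-G^I_z)=\ln(L/m)+O(1)$. We combine this with (\ref{low}) and (\ref{far}). The logarithms cancel, and
\[
4\pi D(S)\ge(1-Cm/L)\,x_+-C .
\]
For small $\eta$ this completes the proof. $\Box$

\subsection{Constraints on the outermost layers}

Let $S=\{z:\bar z\le m\}$. Lemma \ref{L2} and (\ref{Asum}) give
\[
4\pi D(S)\le4\pi\sum_{\bar z>m}u^D_z=\ln(L/m)+O(1).
\]
The matching lower bound is (\ref{far}). Since $(m/L)\ln(L/m)$ is bounded, Theorem \ref{T2} follows from (\ref{T1b}). $\Box$

\subsection{The best placement of $N$ constraints}

By (\ref{T1b}), the lower bounds in Theorem \ref{T3} need only be proved for $4\pi D(S)$.

\subsubsection*{Upper bounds}

Take $k,n\ge1$ with $2^k\le\eta L$. In each block $[2^j,2^{j+1})$, $0\le j<k$, constrain the first layer and every $\lceil2^j/n\rceil$th layer after it. Do the same at the other surface. This uses at most $2kn$ layers.

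Each layer of block $j$ lies at most $2^j/n$ steps beyond a layer where $u^S=0$. So the deficit in the block is at most $2^j/n$ times the total variation of $G^S$ over it. By (\ref{TV}) this is at most $C(j+1)/n$. For $\bar z\ge2^k$ we use $u^S\le u^D$ and (\ref{Asum}). The result is
\begin{equation}\label{up}
4\pi D(S)\le\ln L-k\ln2+C_1k^2/n+C .
\end{equation}

For $N\le\ln^2L$, take $n=\lceil2C_1k/\ln2\rceil$ and $k=\lfloor c\sqrt N\rfloor$. Choose $c$ so small that $2kn\le N$ and $2^k\le\sqrt L$. (If $k=0$, take $S=\emptyset$.) Then $4\pi D(S)\le\ln L-(k/2)\ln2+C$, and the term $D(S)m/L$ in (\ref{T1b}) is bounded.

For $N\ge\ln^2L$, take $k=\lfloor\log_2\eta L\rfloor$ and $n=\lfloor N/2k\rfloor$. Then $4\pi D(S)\le C\ln^3L/N+C$, and (\ref{T1b}) gives a bound of the same form for the susceptibility.

\subsubsection*{The lower bound $\ln L-C\sqrt N-C$}

The resolvent identity $g^S=g^D+g^D\mu^Sg^S$ has nonnegative terms. With (\ref{Adir}) it gives
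\[
\frac C{\bar z}\ge G^S_z-G^D_z\ge\mu^S_z\int(g^D_z)^2\,\dd\nu\ge c\,\mu^S_z\ln(1+\bar z).
\]
Let $t\ge1$. Each constrained layer with $\bar z>e^t$ thus contributes at most $C/t$ to $\Sigma(S)$. By (\ref{tail}), applied to dyadic blocks, all layers with $\bar z\le e^t$ contribute at most $Ct$. Taking $t=1+\sqrt N$ gives $\Sigma(S)\le C(1+\sqrt N)$, and (\ref{cost}) yields the bound.

\subsubsection*{The lower bound $c\min\{\ln L,\ln^3L/N\}-C$}

Since $D(S)\ge0$, we may assume $N\le\ln^3L$.

{\it Step 1: blocks in which $\mu^*$ is large.} The fully constrained film has zero deficit and is symmetric under reflection. So (\ref{cost}) gives $\sum_{z\le\eta_0L}z\mu^*_z\ge c\ln L$. By Lemma \ref{L2}, each dyadic block contributes at most $C$ to this sum. Hence there are at least $c\ln L$ powers of two, $\ell$, such that
\begin{equation}\label{good}
L^c\le\ell\le\eta_0L,\qquad{\cal M}:=\sum_{\ell\le z<2\ell}\mu^*_z\ge c/\ell .
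\end{equation}
Fix one of them. Let $I=(\ell/2,5\ell/2)$ and $n=|S\cap I|$.

{\it Step 2: an energy bound.} Let $S'$ be the union of $S$ and the complement of $I$. Put $f=V^{S'}-V^*=\mu^*-\mu^{S'}$. Then $u^{S'}=\int_0^1\Pi(V^*+tf)f\,\dd t$. All these potentials are nonpositive, so $g\ge g^D$ as operators. The expression $\Tr(fgfg)$ is increasing in the positive operator $g$. Also $u^{S'}$ vanishes outside $I\setminus S$, and $f=\mu^*$ on $I\setminus S$. By (\ref{Pi}) and Lemma \ref{L2},
\begin{equation}\label{en}
{\cal E}:=\int\Tr(fg^Dfg^D)\,\dd\nu\le\langle u^{S'},f\rangle\le\frac C{\ell^2}\sum_{z\in I}u^S_z .
\end{equation}

{\it Step 3: separation of scales.} For a power of two $r$, let $t_a(z)=(1-|z-a|/r)_+$, with support inside the film. Tents whose centers are at least $2r$ apart have disjoint supports and are orthogonal in the form $-\Delta+\omega$. For $\omega\le r^{-2}$ this form is at most $3/r$ on each tent. Bessel's inequality gives $g^D\ge(r/3)\sum_a|t_a\rangle\langle t_a|$, and so
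\[
\Tr(fg^Dfg^D)\ge\frac{r^2}9\sum_a\langle f,t_a^2\rangle^2 .
\]
The frequency ranges $(r^{-2}/4,r^{-2}]$ are disjoint and have measure at least $cr^{-2}$. Consequently
\begin{equation}\label{scales}
{\cal E}\ge c\sum_r\sum_a\langle f,t_a^2\rangle^2 .
\end{equation}
For each $r$, the centers may be a single point, or any set of multiples of $r$. In the latter case we treat even and odd multiples separately.

{\it Step 4: the two cases.} Suppose that $\sum_I\mu^{S'}\le{\cal M}/8$, as happens when $n=0$. The tent with $r=\ell$ and $a=3\ell/2$ has $t_a^2\ge1/4$ on $[\ell,2\ell]$. Hence $\langle f,t_a^2\rangle\ge{\cal M}/8$ and ${\cal E}\ge c{\cal M}^2$.

Otherwise the $n$ layers of $S\cap I$ carry more than ${\cal M}/8$ of $\mu^{S'}$. Let $r\le c_0\ell/n$, and assign each of these layers to a nearest multiple $a$ of $r$, so that $t_a^2\ge1/4$ on it. At most $n$ centers occur. For a small absolute constant $c_0$, Lemma \ref{L2} and (\ref{good}) give
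\[
-\sum_a\langle f,t_a^2\rangle\ge\frac{\cal M}{32}-\frac{Cnr}{\ell^2}\ge\frac{\cal M}{64}.
\]
By the Cauchy--Schwarz inequality, each such $r$ contributes at least $c{\cal M}^2/n$ to (\ref{scales}). There are at least $\log_2(c_0\ell/n)\ge c\ln L$ values of $r$.

In both cases, (\ref{good}) and (\ref{en}) yield
\[
\sum_{z\in I}u^S_z\ge c\min\{1,\ln L/n\}.
\]
Each layer belongs to at most three of the intervals $I$. So at least half of the intervals found in Step 1 have $n\le CN/\ln L$. Summing over them gives $D(S)\ge c\ln L\,\min\{1,\ln^2L/N\}$. This completes the proof of Theorem \ref{T3}. $\Box$

\section{Discussion}\label{disc}

The large shift of the Dirichlet film is the end point of a family. Constraining $m=L^\alpha$ outer layers, $0\le\alpha<1$, multiplies its leading term by $1-\alpha$, leaves the scaling function unchanged, and gives $\chi(K_c)\sim L^{3-\alpha}$. The model of \cite{DBA97} with unit surface spin length has $\chi(K_c)\sim L^3$. It is defined with Neumann boundaries, for which the global constraint alone gives $L^2/\ln^2L$ \cite{DB03}. The single extra field thus reverses the sign of the shift.

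Theorem \ref{T3} identifies two thresholds. With $N=o(\ln^2L)$ constraints, $\chi(K_c)=L^{3-o(1)}$ for every placement of depth at most $\eta L$. With $N/\ln^2L\to\infty$, a suitable placement gives $L^{2+o(1)}$. The law $\chi(K_c)=O(L^2)$ is attainable exactly when $N/\ln^3L$ is bounded away from zero.

The proof shows where the three logarithms come from. One counts the dyadic ranges of depth. A second reflects the logarithmic response to a field in one layer: $n$ constraints at depth of order $\ell$ leave a deficit of order $\ln\ell/n$. The third arises because the deficits of all ranges must have a bounded sum.

Some questions remain open. Our statements on $\chi$ assume that the constrained layers have depth at most $\eta L$; only the bounds on $D(S)$ cover arbitrary sets. The scaling function is established for depth at most $L/\ln^3L$, and we expect it to change when the depth is comparable to $L$. We have not determined the sharp constants in Theorem \ref{T3}, nor treated surface spin lengths different from one.

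\appendix
\section{Calculation of the resolvents}

\subsection{Free chains}

Consider $V=0$ with the Robin conditions $f_0=(1-\tau_1)f_1$ and $f_{L+1}=(1-\tau_2)f_L$. The value $\tau=0$ is Neumann and $\tau=1$ is Dirichlet. The solutions adapted to the two ends give
\begin{equation}\label{Ag}
\frac{g_z}{g^b}=\frac{(1+a)(1+b)}{1-ab},\qquad a=r_1e^{-\kappa(2z-1)},\quad b=r_2e^{-\kappa(2L-2z+1)},
\end{equation}
where $r_i=[(1-\tau_i)e^\kappa-1]/(e^\kappa-1+\tau_i)$. In the Dirichlet case $r_i=-e^{-\kappa}$, and therefore
\begin{equation}\label{Adir}
(1-e^{-2\kappa\bar z})^2\le g^D_z/g^b\le1,\qquad g_z^D\le\bar z,\qquad0\le K_c-G^D_z\le C/\bar z .
\end{equation}

For $1\le k\le L/4$ and $\tau_1=\tau_2=\tau\in[p_0/k,1]$ we claim that
\begin{equation}\label{Asum}
\sum_{\bar z>k}(K_c-G_z)=\frac1{4\pi}\ln\frac Lk+O(1).
\end{equation}
Indeed, $g_z\le L+1/\tau\le CL$, so the range $\kappa\le1/L$ contributes $O(1)$. For $\kappa>1/L$ we have $g_z/g^b-1=a+b+O(e^{-2\kappa L})$, and
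\[
\sum_{\bar z>k}(a+b)=r\,\frac{e^{-2\kappa k}-e^{-2\kappa(L-k)}}{\sinh\kappa}.
\]
After integration against $\rho\,\dd\kappa$, the error term, the second exponential and the range $\kappa>1/k$ each contribute $O(1)$. For $1/L<\kappa<1/k$ we have $1+r=O(\kappa k)$. The remaining integrand is thus $-[1+O(\kappa k)]/4\pi\kappa$, which proves (\ref{Asum}).

\subsection{The Neumann--Dirichlet chain with a weak defect}\label{AND}

Let $\tau_1=0$, $\tau_2=1$ and $z=2\ell\le L/2$. By (\ref{Ag}), $g_z/g^b\ge1+e^{-4\kappa\ell}-4e^{-\kappa L}$. Comparison with the Neumann half-line gives $g_{z\ell}\le2g^be^{-\kappa\ell}$.

A potential $p_0/\ell$ in layer $\ell$ lowers $g_z$ by at most $(p_0/\ell)g_{z\ell}^2$. For $\kappa\ge\delta/\ell$ it therefore lowers $g_z/g^b$ by at most $(2p_0/\delta)e^{-2\kappa\ell}$. For $\kappa<\delta/\ell$ we use only $g_z\ge0$. With the defect present,
\[
G_{2\ell}-K_c=\int\Big(\frac{g_z}{g^b}-1\Big)\rho\,\dd\kappa\ge\frac{c-C\delta-Cp_0/\delta}\ell-\frac CL .
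\]
Choose first $\delta$, then $p_0$, then $\eta_0$ small. The right-hand side is then positive for all $\ell\le\eta_0L$.

\subsection{The variation of the reference profile}

For every $S$, and $\ell=2^j\le\eta_0L/4$, we prove that
\begin{equation}\label{TV}
\sum_{z=\ell}^{2\ell-1}|G^S_{z+1}-G^S_z|\le\frac{C(j+1)}\ell .
\end{equation}
This is trivial for $j\le1$, so let $\ell\ge4$. Let $f^-$ and $f^+$ be the positive solutions of $(-\Delta-\mu+\omega)f=0$ that vanish at $0$ and $L+1$, respectively. Put $q^-_z=f^-_{z+1}/f^-_z$ and $q^+_z=f^+_z/f^+_{z+1}$. For $g=g^S$,
\begin{gather}
\frac{g_{z+1}}{g_z}=\frac{q^-_z}{q^+_z},\qquad\frac1{g_z}=q^-_z-\frac1{q^+_z},\label{qq}\\
q^-_z+\frac1{q^-_{z-1}}=q^+_{z-1}+\frac1{q^+_z}=2\cosh\kappa-\mu_z .\label{ric}
\end{gather}
By (\ref{ric}), $q^\pm$ increase with $\omega$ and decrease with $\mu$. At $\omega=0$, Lemma \ref{L3} gives $1\le q^-_z\le1+1/z$, and $g_z>0$ gives $q^+_z>1/q^-_z$. The free chain supplies upper bounds. Together,
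\begin{equation}\label{qb}
e^{-2/\ell}\le q^\pm_z\le e^{\kappa+2/\ell},\qquad\ell/2\le z\le3\ell .
\end{equation}

Let $\kappa\ge A/\ell$ with $A\ge4$, and put $\alpha^\pm=e^\kappa-q^\pm$. By (\ref{ric}),
\[
\alpha^-_z=\mu_z+\frac{\alpha^-_{z-1}}{e^\kappa q^-_{z-1}},\qquad
\alpha^+_{z-1}=\mu_z+\frac{\alpha^+_z}{e^\kappa q^+_z}.
\]
By (\ref{qb}), the denominators are at least $e^{\kappa/2}$, and $|\alpha^\pm|\le C\kappa$. Iterating from $\ell/2$ and from $3\ell$, respectively, we find for $\ell\le z\le2\ell$
\[
|\alpha^\pm_z|\le\sum_{y=\ell/2}^{3\ell}\mu_y\,e^{-\kappa(|z-y|-1)/2}+C\kappa e^{-\kappa\ell/4}.
\]
With (\ref{tail}) this gives $|\alpha^\pm_z|\le C/\ell$ and $\sum_{z=\ell}^{2\ell}|\alpha^\pm_z|\le C/(\kappa\ell)$, where $C$ does not depend on $A$. Fix $A$ so large that (\ref{qq}) gives $1/g_z\ge2\sinh\kappa-C/\ell\ge\kappa$. Then $\sum_z|g_{z+1}-g_z|\le C/(\kappa^2\ell)$. The integral of this bound over $\kappa\ge A/\ell$ is at most $C(j+1)/\ell$.

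For $\kappa<A/\ell$, (\ref{qq}) and (\ref{qb}) give $|g_{z+1}-g_z|\le Cg_z/\ell$. Since $g_z\ge g^D_z$ at all frequencies and $G_z^S\le K_c$, (\ref{Adir}) yields
\[
\int_{\kappa<A/\ell}g_z\,\dd\nu\le K_c-G^D_z+\int_{\kappa<A/\ell}g^D_z\,\dd\nu\le\frac C\ell .
\]
This range therefore contributes at most $C/\ell$ to the sum, and (\ref{TV}) follows.

\begin{thebibliography}{99}
\bibitem{FB72} M. E. Fisher and M. N. Barber, Phys. Rev. Lett. {\bf 28}, 1516 (1972).
\bibitem{BF73} M. N. Barber and M. E. Fisher, Ann. Phys. (N.Y.) {\bf 77}, 1 (1973).
\bibitem{B74} M. N. Barber, J. Stat. Phys. {\bf 10}, 59 (1974).
\bibitem{CD} X. S. Chen and V. Dohm, Phys. Rev. E {\bf 67}, 056127 (2003); cond-mat/0212362.
\bibitem{DB03} D. M. Dantchev and J. G. Brankov, {\it On the finite-size behavior of systems with asymptotically large critical shift}, cond-mat/0305470 (2003).
\bibitem{Ch08} H. Chamati, J. Phys. A {\bf 41}, 375002 (2008); arXiv:0805.0715.
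\bibitem{K73} H. J. F. Knops, J. Math. Phys. {\bf 14}, 1918 (1973).
\bibitem{BM77} A. J. Bray and M. A. Moore, J. Phys. A {\bf 10}, 1927 (1977).
\bibitem{DGH14} H. W. Diehl, D. Gr\"uneberg, M. Hasenbusch, A. Hucht, S. B. Rutkevich and F. M. Schmidt, Phys. Rev. E {\bf 89}, 062123 (2014); arXiv:1402.3510.
\bibitem{DBR14} D. Dantchev, J. Bergknoff and J. Rudnick, Phys. Rev. E {\bf 89}, 042116 (2014); arXiv:1210.1452.
\bibitem{DR17} H. W. Diehl and S. B. Rutkevich, Theor. Math. Phys. {\bf 190}, 279 (2017); arXiv:1512.05892.
\bibitem{DD23} D. M. Dantchev and S. Dietrich, Phys. Rep. {\bf 1005}, 1 (2023); arXiv:2203.15050.
\bibitem{SJB} S. Singh, D. Jasnow and M. N. Barber, J. Phys. C {\bf 8}, 3408 (1975).
\bibitem{DBA97} D. M. Danchev, J. G. Brankov and M. E. Amin, J. Phys. A {\bf 30}, 5645 (1997); cond-mat/9706159.
\bibitem{Chen} S. Chen, Linear Algebra Appl. {\bf 381}, 53 (2004).
\bibitem{DMS} C. Dellacherie, S. Mart\'{\i}nez and J. San Mart\'{\i}n, SIAM J. Matrix Anal. Appl. {\bf 31}, 289 (2009).
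\end{thebibliography}

\end{document}
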